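\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\BG}{BG}
\DeclareMathOperator{\TCD}{TCD}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lin}{\ell_{\mathrm{in}}}
\newcommand{\lout}{\ell_{\mathrm{out}}}

\begin{document}

\title[Splitting and non-splitting for spacetimes]
{Splitting and non-splitting theorems\\ for metric measure spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
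We show that the Lorentzian splitting theorem fails for infinitesimally Minkowskian spacetimes with the timelike curvature-dimension condition $\TCD^e_q(0,N)$. For every $N>3$ there is a globally hyperbolic, timelike non-branching one with exactly one timelike line. We also show that this class is not closed under locally uniform limits. In the positive direction, a timelike Bishop--Gromov condition splits a neighborhood of a line topologically if the sets of approximate midpoints have sublinear volume growth. This growth exponent is optimal.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper answers the question whether the Lorentzian splitting theorem extends to infinitesimally Minkowskian spacetimes whose timelike Ricci curvature is nonnegative in the synthetic sense. The answer is negative. We start from the idea of Kuwae and Shioya \cite{KwS} that a splitting can be derived from a volume inequality for radial maps alone. In Lorentzian signature this idea gives a splitting theorem under a growth condition. We then construct counterexamples whose growth exponent is arbitrarily close to the critical one.

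We first fix the setting. Let $(M,d)$ be a proper metric space and $m$ a Radon measure on $M$ with full support. Let $\ell:M\times M\to\{-\infty\}\cup[0,\infty)$ satisfy $\ell(x,x)=0$ and $\ell(x,z)\ge\ell(x,y)+\ell(y,z)$. We write $x\le y$ if $\ell(x,y)\ge0$, and $x\ll y$ if $\ell(x,y)>0$. Put $I^+(x):=\{y\mid x\ll y\}$ and $I^-(x):=\{y\mid y\ll x\}$. We call $M$ a \emph{spacetime} if it is globally hyperbolic, geodesic and regular in the following sense.
\begin{itemize}
\item[(S1)] The relation $\le$ is closed and antisymmetric, and $\max\{\ell,0\}$ is continuous. For compact $K$, the set of $z$ with $x\le z\le y$ for some $x,y\in K$ is compact.
\item[(S2)] Any $x\le y$ are joined by a continuous, $\le$-nondecreasing curve along which $\ell$ is additive.
\item[(S3)] If $\ell(x,y)+\ell(y,z)=\ell(x,z)>0$, then $x\ll y$ unless $x=y$, and $y\ll z$ unless $y=z$.
\end{itemize}
A \emph{geodesic} is a continuous curve $\sigma$ with $\ell(\sigma(s),\sigma(t))=t-s$ for $s\le t$. Thus our geodesics are timelike and maximizing. A \emph{line} is a geodesic defined on $\R$. We say that $M$ is \emph{timelike non-branching} if two geodesics that agree on a nondegenerate interval agree on their common domain. We say that $M$ is \emph{complete} if every geodesic on a bounded interval has relatively compact image.

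For $0<\tau<1$ and $E\subset I^+(o)$, let $C_{o,\tau}(E)$ be the set of points $z$ such that
\[
\ell(o,z)=\tau\,\ell(o,y),\qquad \ell(z,y)=(1-\tau)\,\ell(o,y)
\]
for some $y\in E$. For $E\subset I^-(o)$ we reverse the order of the arguments. In the non-branching case $z\mapsto y$ is the Lorentzian radial expansion map, and the following is the counterpart of the condition used in \cite{KwS}.

\medskip\noindent
\textbf{Timelike Bishop--Gromov Condition $\BG(0,N)$:} For all $o\in M$, all $\tau\in(0,1)$ and all compact $E\subset I^\pm(o)$,
\[
m(C_{o,\tau}(E))\ge\tau^N m(E).
\]

\medskip
Here $N\ge1$. This measure contraction property is weaker than the timelike curvature-dimension condition $\TCD^e_q(0,N)$, $0<q<1$, of Cavalletti and Mondino \cite{CM}. To see this, apply their timelike Brunn--Minkowski inequality to $E$ and a shrinking ball around $o$. The condition $\TCD^e_q$ admits Lorentz--Finsler spaces. To exclude them, Beran, Braun, Calisti, Gigli, McCann, Ohanyan, Rott and S\"amann \cite{Oct} introduced \emph{infinitesimal Minkowskianity}, a parallelogram law for causal functions. We recall both notions in \S\ref{sec:prelim}.

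Our main result is the following.

\begin{thm}[Non-splitting Theorem]\label{thm:main}
For every real number $N>3$ there is a complete, timelike non-branching, infinitesimally Minkowskian spacetime which satisfies $\TCD^e_q(0,N)$ for all $q\in(0,1)$ and contains exactly one line, up to a shift of the parameter.
\end{thm}

A product $\R\times X$ is covered by lines. Hence this spacetime does not split isometrically, and no neighborhood of its line is foliated by lines.

For smooth spacetimes the splitting theorem is due to Eschenburg \cite{Es}, Galloway \cite{Ga} and Newman \cite{Ne}. Braun, Gigli, McCann, Ohanyan and S\"amann gave an elliptic proof and extended it to $C^1$ metrics \cite{Q1,Q2}. Finsler spacetimes are treated in \cite{COO}. Under timelike \emph{sectional} curvature bounds there are a synthetic splitting theorem \cite{BORS} and an almost-splitting theorem \cite{GG}. In positive signature, Gigli \cite{Gi} proved the isometric splitting of infinitesimally Hilbertian $\mathrm{CD}(0,N)$ spaces. Under the measure contraction property, a topological splitting holds for weighted Alexandrov spaces \cite{KwS} and for non-branching infinitesimally Hilbertian spaces \cite{CM1}, while it can fail for branching spaces \cite{KR}. Infinitesimally Minkowskian $\TCD^e_q$ spacetimes are called $\mathrm{LTCD}^e_q$ spaces in \cite{Oct}, where a Lorentzian analogue of Gigli's theorem is stated as a goal. Theorem \ref{thm:main} shows that there is no such analogue for this class.

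We next state what can be proved. For a line $\gamma$, let $I(\gamma)$ be the open set of points $z$ with $\gamma(s)\ll z\ll\gamma(t)$ for some $s,t$. For $R>\delta>0$ we consider the set of approximate midpoints
\[
L(R,\delta):=\{\,z\mid \ell(\gamma(-R),z)\ge R-\delta,\ \ \ell(z,\gamma(R))\ge R-\delta\,\}.
\]

\begin{thm}[Topological Splitting Theorem]\label{thm:split}
Let $M$ be a complete, timelike non-branching spacetime satisfying $\BG(0,N)$. Let $\gamma$ be a line such that
\begin{equation}\label{eq:growth}
\liminf_{R\to\infty}\frac{m(L(R,\delta))}{R}=0\qquad\text{for every }\delta>0.
\end{equation}
Then there are an open neighborhood $Z\subset I(\gamma)$ of $\gamma$, a subset $X\subset Z$ and a homeomorphism $\R\times X\to Z$ which maps every $\R\times\{x\}$ to a line, one of them being $\gamma$, and under which $m|_Z$ is a product $ds\otimes\nu$. If for each $\delta$ the union $\bigcup_RL(R,\delta)$ is relatively compact, then $Z=I(\gamma)$.
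\end{thm}

No Minkowskianity is assumed here. The spacetime of Theorem \ref{thm:main} has
\begin{equation}\label{eq:exgrowth}
m(L(R,\delta))=O(R^{(N-1)/2}).
\end{equation}
Hence the denominator in \eqref{eq:growth} cannot be replaced with $R^{1+\epsilon}$ for any $\epsilon>0$.

The isometric splitting fails even without weight or boundary, and even if every geodesic is part of a line. For a metric space $(X,d_X)$, the \emph{product} $\R\times X$ carries the time separation $\sqrt{(t-s)^2-d_X(x,y)^2}$ if $t-s\ge d_X(x,y)$, and $-\infty$ otherwise.

\begin{thm}\label{thm:flat}
For every integer $n\ge2$ there is a time separation on $\R^n$ which, with the Lebesgue measure, defines a timelike non-branching, infinitesimally Minkowskian spacetime satisfying $\TCD^e_q(0,n)$ for all $q\in(0,1)$. Every geodesic extends to a line, but the spacetime is not isometric to any product $\R\times X$.
\end{thm}

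Infinitesimal Hilbertianity together with $\mathrm{CD}(K,N)$ is stable under limits. The proof of Theorem \ref{thm:flat} shows that this also has no Lorentzian analogue.

\begin{cor}\label{cor:stab}
There are spacetimes $(\R^n,\ell_j)$ as in Theorem \ref{thm:flat} such that $\max\{\ell_j,0\}\to\max\{\ell_\infty,0\}$ locally uniformly, where the spacetime $(\R^n,\ell_\infty)$ with the Lebesgue measure is not infinitesimally Minkowskian.
\end{cor}

Let us outline the proofs. Kuwae and Shioya differentiate the Bishop--Gromov inequality, apply the result at both ends of the line, and conclude by a maximum principle. We compose the two radial maps instead. The composition sends $L(R,\delta)$ into itself and loses only a fraction $O(1/R)$ of its volume. Under \eqref{eq:growth} this replaces the maximum principle. A related volume count proves the maximal diameter theorem in \cite{Oh}.

A counterexample must therefore have fast growth and must violate the maximum principle. For the latter we delay every causal curve by the variation of $A(z_1)$ along it, where $z_1$ is a space coordinate and $A$ is an increasing singular function. Curves on which $z_1$ increases see a sheared copy of Minkowski space, and those on which it decreases see another one. So the curvature condition survives. The calculus of \cite{Oct} does not detect the delay, because $A'=0$ almost everywhere. Yet the two Busemann functions of the time axis differ by $2|A(z_1)-A(0)|$. For Theorem \ref{thm:main} we take a smooth weighted spacetime with a flat strip, in which a detour out of the strip gains only a bounded amount of proper time. We then let the delay cancel this gain exactly.

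\begin{rem}
(1) In our examples every causal curve is causal for a smooth globally hyperbolic metric. It therefore has a Lipschitz parametrization, and its length in a compact set is uniformly bounded. So the examples are globally hyperbolic, regular Lorentzian geodesic spaces in the sense of \cite{KS,CM,Br}.

(2) The spacetime of Theorem \ref{thm:main} is a weighted half-plane, and its line is the boundary. Changing one parameter makes the lines fill exactly a strip of positive width (Proposition \ref{prop:lines}). So the failure of the splitting is not limited to lines in the boundary.

(3) We do not exclude an isometric splitting theorem under a stronger hypothesis than infinitesimal Minkowskianity. In our examples the maximal weak subslope is given almost everywhere by a smooth Lorentzian metric. What it misses is the singular part of the derivative of a causal function along geodesics.
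\end{rem}

\section{Preliminaries}\label{sec:prelim}

Throughout this section $M$ is a spacetime. We begin with a limit curve lemma, which also holds with time reversed.

\begin{lem}\label{lem:limit}
Let $M$ be complete and $\epsilon>0$. Let $\sigma_j:[0,l_j]\to M$ be geodesics with $\epsilon\le l_j\to l<\infty$ such that $\{\sigma_j(0)\}$ and $\{\sigma_j(\epsilon)\}$ are bounded. Then a subsequence of the curves $c_j(\theta):=\sigma_j(l_j\theta)$ converges uniformly on $[0,1]$ to $\sigma(l\theta)$ for some geodesic $\sigma$.
\end{lem}

\begin{proof}
Assume first that $\{c_j(1)\}$ is bounded. By (S1) the curves lie in a compact set. Suppose that they are not equicontinuous. Then, along a subsequence, there are $\theta_j\le\theta_j'$ with $\theta_j'-\theta_j\to0$ such that $c_j(0),c_j(\theta_j),c_j(\theta_j'),c_j(1)$ converge to $x,z,z',y$ with $z\ne z'$. We have $\ell(z,z')=0$, $\ell(x,z)=\ell(x,z')$, $\ell(z,y)=\ell(z',y)$ and $\ell(x,z)+\ell(z,y)=l>0$. This contradicts (S3). So the Arzel\`a--Ascoli theorem applies, and the limit is a geodesic by (S1).

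It remains to show that $\{c_j(1)\}$ is bounded. If not, pass to a subsequence such that $c_j(1)$ leaves every compact set and, for each rational $\theta$, $c_j(\theta)$ either converges or leaves every compact set. Let $\theta^*>0$ be the supremum of the rationals of the first kind. By the first part we may assume that $c_j\to c$ locally uniformly on $[0,\theta^*)$. By completeness, $c$ stays in a ball $B(o,r)$. Let $\theta_j$ be the first time at which $d(o,c_j)=r+1$. Then $\theta_j\to\theta^*$. Let $z'$ be a limit point of $c_j(\theta_j)$, and $z$ one of $c(\theta)$ as $\theta\uparrow\theta^*$. Then $z\le z'$, $z\neq z'$ and $\ell(c(0),z)=\ell(c(0),z')=l\theta^*>0$. This again contradicts (S3).
\end{proof}

We recall the calculus of \cite{Oct}. A Borel function $f:M\to\R$ is \emph{causal} if $x\le y$ implies $f(x)\le f(y)$. A \emph{causal path} is a left-continuous, $\le$-nondecreasing map $c:[0,1]\to M$. Its speed $|\dot c|(\theta):=\lim_{h\downarrow0}\ell(c(\theta),c(\theta+h))/h$ exists for almost every $\theta$. A \emph{test plan} is a Borel probability measure $\pi$ on causal paths such that the law of $c(\theta)$ is at most $Cm$, with $C$ independent of $\theta$. A Borel function $G\ge0$ is a \emph{weak subslope} of $f$ if
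\[
\int\bigl(f(c(1))-f(c(0))\bigr)\,d\pi(c)\ge\int\!\!\int_0^1G(c(\theta))\,|\dot c|(\theta)\,d\theta\,d\pi(c)
\]
for all test plans $\pi$. There is an $m$-a.e.\ maximal weak subslope, denoted by $|df|$.

\begin{defn}[Infinitesimal Minkowskianity, \cite{Oct}]
$M$ is \emph{infinitesimally Minkowskian} if all causal functions $f,h$ satisfy
\begin{equation}\label{eq:par}
2|d(f+h)|^2+2|df|^2=|dh|^2+|d(2f+h)|^2\qquad m\text{-a.e.}
\end{equation}
\end{defn}

In \cite{Oct} the values $\pm\infty$ are also allowed; see Remark \ref{rem:inf}.

Fix $q\in(0,1)$. A \emph{geodesic plan} is a finite Borel measure $\pi$ on nonconstant geodesics, affinely reparametrized on $[0,1]$, with endpoints in a compact set. Let $\mu_\theta$ be the image of $\pi$ under $c\mapsto c(\theta)$. The plan is \emph{optimal} if the law of $(c(0),c(1))$ maximizes $\int\ell^q$ among the couplings of $\mu_0$ and $\mu_1$ concentrated on $\le$. Optimality is preserved by restriction to a Borel set of curves and by restriction to a subinterval.

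The condition $\TCD^e_q(0,N)$ of \cite{CM} concerns compactly supported probability measures $\mu_0,\mu_1$ of finite entropy $\Ent(\rho m):=\int\rho\log\rho\,dm$ which admit an optimal coupling concentrated on $\ll$. It holds if every such pair is joined by an optimal geodesic plan for which $\theta\mapsto\exp(-\Ent(\mu_\theta)/N)$ is concave.

\begin{defn}[Good plan]
Let $\pi$ be a geodesic plan with $\mu_0=\rho_0m$ and $\mu_1=\rho_1m$. We say that $\pi$ is \emph{$N$-good at} $\theta\in(0,1)$ if $\mu_\theta=\rho_\theta m$ and, for $\pi$-a.e.\ $c$,
\begin{equation}\label{eq:good}
\rho_\theta(c(\theta))^{-1/N}\ge(1-\theta)\rho_0(c(0))^{-1/N}+\theta\rho_1(c(1))^{-1/N}.
\end{equation}
\end{defn}

This is the pathwise form of the curvature-dimension condition in \cite{Br}. An $N$-good plan is $N'$-good for all $N'\ge N$. We use the following result for smooth spacetimes.

\begin{thm}[{McCann \cite[\S\S5--6]{Mc}; see also \cite{Br}}]\label{thm:mc}
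Let $(M,g)$ be a smooth globally hyperbolic $n$-dimensional spacetime. Let $\pi$ be an optimal geodesic plan with absolutely continuous $\mu_0,\mu_1$ such that $x\ll y$ for all $x\in\supp\mu_0$ and $y\in\supp\mu_1$. Suppose that $m=e^{-V}\vol_g$ with $V$ smooth near the geodesics of $\pi$, and that
\[
\Ric_N:=\Ric+\Hess V-(N-n)^{-1}dV\otimes dV
\]
is nonnegative on their tangent vectors. Here $N>n$, or else $N=n$, $V=0$ and $\Ric_n:=\Ric$. Then $\pi$ is $N$-good at every $\theta$.
\end{thm}

This is the Monge--Amp\`ere equation of \cite{Mc} combined with the differential inequality proved there for the Jacobian along each geodesic. The statement also holds for $M=\R$ with the Lebesgue measure and $N=1$. There the optimal coupling is the monotone rearrangement, and \eqref{eq:good} is an equality.

The next lemma combines the usual non-crossing argument with a convexity argument from \cite{EKS}.

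\begin{lem}\label{lem:glue}
Let $M$ be timelike non-branching. Suppose that, for every $\theta\in(0,1)$, every optimal geodesic plan with $\mu_0,\mu_1$ absolutely continuous is a countable sum of mutually singular plans that are $N$-good at $\theta$. Then every such plan is $N$-good at every $\theta$, and $M$ satisfies $\TCD^e_q(0,N)$.
\end{lem}

\begin{proof}
Let $\pi=\sum_i\pi_i$ be such a sum. We claim that $c\mapsto c(\theta)$ is injective on $\supp\pi$. Let $c,c'\in\supp\pi$ have lengths $l,l'$ and satisfy $c(\theta)=c'(\theta)$. Then
\[
\ell(c(0),c'(1))\ge\theta l+(1-\theta)l',\qquad \ell(c'(0),c(1))\ge\theta l'+(1-\theta)l.
\]
Both pairs are chronological, so $\ell$ is continuous near them. Optimality therefore gives $\ell(c(0),c'(1))^q+\ell(c'(0),c(1))^q\le l^q+(l')^q$. By strict concavity of the $q$-th power, $l=l'$ and equality holds throughout. So $c|_{[0,\theta]}$ followed by $c'|_{[\theta,1]}$ is a geodesic, and $c=c'$ by non-branching.

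It follows that the measures $\mu_{i,\theta}$ are mutually singular. Hence $\rho_\theta(c(\theta))=\rho_{i,\theta}(c(\theta))$ for $\pi_i$-a.e.\ $c$. Since $\rho_{i,0}\le\rho_0$ and $\rho_{i,1}\le\rho_1$, we obtain \eqref{eq:good} for $\pi$.

Now lift a given chronological optimal coupling to a plan $\pi$ by a measurable choice of geodesics. Take the logarithm of \eqref{eq:good} and integrate. The function $(a,a')\mapsto\log((1-\theta)e^a+\theta e^{a'})$ is convex, so Jensen's inequality gives
\[
e^{-\Ent(\mu_\theta)/N}\ge(1-\theta)e^{-\Ent(\mu_0)/N}+\theta e^{-\Ent(\mu_1)/N}.
\]
The same inequality for the restrictions of $\pi$ to subintervals is the required concavity.
\end{proof}

\section{Volume Comparison and Splitting Theorem}\label{sec:split}

In this section we prove Theorem \ref{thm:split}. Let $M$ be complete and timelike non-branching, assume $\BG(0,N)$, and let $\gamma$ be a line. The first lemma says that most geodesics from $\gamma(-R)$ to $L(R,\delta)$ can be prolonged.

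\begin{lem}\label{lem:vol}
Let $R>\delta>0$ and $0<s<R$, and let $K\subset M$ be compact, possibly empty. Outside a subset of measure at most
\[
m(K)+\frac{2Ns}{R}\,m(L(R,\delta)),
\]
every $z\in L(R,\delta)$ lies on a geodesic from $\gamma(-R)$ which continues beyond $z$ for proper time $s\,\ell(\gamma(-R),z)/R$ and ends in $I^-(\gamma(R))\setminus K$.
\end{lem}

\begin{proof}
Put $p_\pm:=\gamma(\pm R)$, $u:=s/R$, $r:=R-\delta$, $L:=L(R,\delta)$ and
\[
L':=\{\,y\mid\ell(p_-,y)\ge(1+u)r,\ \ \ell(y,p_+)\ge(1-u)r\,\}.
\]
Both $L$ and $L'$ are compact. If $z\in L$ and $y\in C_{p_+,1-u}(\{z\})$, then $\ell(y,p_+)\ge(1-u)r$ and
\[
\ell(p_-,y)\ge\ell(p_-,z)+u\,\ell(z,p_+)\ge(1+u)r.
\]
Thus $C_{p_+,1-u}(L)\subset L'$, and $m(L')\ge(1-u)^Nm(L)$.

Write $C:=C_{p_-,1/(1+u)}$. If $y\in L'$ and $z\in C(\{y\})$, then $\ell(p_-,z)\ge r$ and
\[
\ell(z,p_+)\ge u\,\ell(p_-,z)+\ell(y,p_+)\ge r.
\]
Thus $C(L')\subset L$. Every point of $C(L'\setminus K)$ has the required property. The operation $C$ preserves compactness, so $\BG(0,N)$ extends to the $\sigma$-compact set $L'\setminus K$. We obtain
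\begin{align*}
m\bigl(L\setminus C(L'\setminus K)\bigr)
&\le m(L)-(1+u)^{-N}\bigl((1-u)^Nm(L)-m(K)\bigr)\\
&\le m(K)+2Nu\,m(L).\qedhere
\end{align*}
\end{proof}

\begin{defn}[Busemann function, parallel line]
On $I^+(\gamma(-R))$ we put $b_R:=\ell(\gamma(-R),\cdot)-R$. The \emph{Busemann function} is $b=b_\infty:=\lim_{R\to\infty}b_R$ on $I(\gamma)$. For $0<R\le\infty$, a geodesic $\sigma$ in $I(\gamma)$ is \emph{$R$-calibrated} if $b_R$ is defined along it and $b_R(\sigma(s))-s$ is constant. An $\infty$-calibrated line is called \emph{parallel}. We denote by $Z$ the union of all parallel lines.
\end{defn}

By the reverse triangle inequality, $b_R$ is nondecreasing in $R$, the limit $b$ is finite, and
\begin{equation}\label{eq:steep}
b_R(w)-b_R(z)\ge\ell(z,w),\qquad 0<R\le\infty.
\end{equation}
Since $b_R$ is continuous for finite $R$, monotonicity in $R$ also gives
\begin{equation}\label{eq:lsc}
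\liminf_{j\to\infty}b_{R_j}(y_j)\ge b(y)\qquad\text{if }y_j\to y\in I(\gamma),\ R_j\to\infty.
\end{equation}
Here and below $R_j=\infty$ is allowed.

The line $\gamma$ is parallel. By \eqref{eq:steep}, a concatenation of two $\infty$-calibrated geodesics is a geodesic. Non-branching therefore implies that each $y\in Z$ lies on only one parallel line. We denote it by $s\mapsto F_sy$, with $F_0y=y$.

The next two lemmas adapt the analysis of co-rays in \cite{Es,GH}.

\begin{lem}\label{lem:conv}
Let $\sigma_j:[-a_j,s_j]\to I(\gamma)$ be $R_j$-calibrated geodesics, where $R_j,a_j\to\infty$, $0\le s_j\to s_\infty\in[0,\infty]$ and $\sigma_j(0)\to y\in I(\gamma)$. Assume that
\begin{equation}\label{eq:bdd}
\{\sigma_j(-\epsilon)\}\text{ is bounded for some }\epsilon>0.
\end{equation}
Then the following hold along a subsequence.

{\rm(1)} We have $b_{R_j}(\sigma_j(0))\to b(y)$, and $\sigma_j$ converges locally uniformly on $(-\infty,s_\infty)$ to a geodesic $\sigma$ in $I(\gamma)$ with $b(\sigma(s))=b(y)+s$.

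{\rm(2)} If $y\in Z$, then $\sigma(s)=F_sy$. If moreover $s_\infty<\infty$, then $\sigma_j(s_j)\to F_{s_\infty}y$.
\end{lem}

\begin{proof}
Lemma \ref{lem:limit}, applied in both time directions, gives a limit geodesic $\sigma$. If $s_\infty<\infty$, it extends to $s_\infty$ with $\sigma_j(s_j)\to\sigma(s_\infty)$. In all cases $\sigma(0)=y$. We may assume that $b_{R_j}(\sigma_j(0))\to\beta\in[-\infty,\infty]$.

For $s'<s<s''<s_\infty$ and large $j$ we have $\sigma_j(s')\ll\sigma(s)\ll\sigma_j(s'')$. So $\sigma(s)\in I(\gamma)$, and \eqref{eq:steep} gives $\beta+s'\le b(\sigma(s))\le\beta+s''$. Hence $\beta$ is finite and $b(\sigma(s))=\beta+s$. Now $b(y)\ge b(\sigma(-1))+1=\beta$ by \eqref{eq:steep}, and $b(y)\le\beta$ by \eqref{eq:lsc}. This proves (1).

If $y\in Z$, then $\sigma|_{(-\infty,0]}$ followed by $(F_sy)_{s\ge0}$ is a parallel line. So $\sigma(s)=F_sy$ for $s\le0$, and then for all $s$ by non-branching.
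\end{proof}

\begin{lem}\label{lem:coray}
Every $x\in Z$ has an open neighborhood $W\subset I(\gamma)$ such that \eqref{eq:bdd} follows from the other assumptions of Lemma \ref{lem:conv} whenever $y\in W$.
\end{lem}

\begin{proof}
It suffices to find $W$, $\epsilon\in(0,1)$ and $R_0$ such that $d(\sigma(-\epsilon),x)\le1$ for every $R$-calibrated geodesic $\sigma$ on $[-1,0]$ with $R\ge R_0$ and $\sigma(0)\in W$.

If there are none, we find $R_j$-calibrated geodesics $\sigma_j$ with $R_j\to\infty$ and $\sigma_j(0)\to x$, and numbers $\epsilon_j\to0$, such that $z_j:=\sigma_j(-\epsilon_j)$ has distance $1$ from $x$. We may assume that $z_j\to z$. Then $z\le x$ and $z\ne x$. By \eqref{eq:steep},
\[
\ell(z_j,F_1x)\le b(x)+1-b_{R_j}(\sigma_j(0))+\epsilon_j.
\]
With \eqref{eq:lsc} this gives $\ell(z,F_1x)\le1=\ell(x,F_1x)$. So $\ell(z,x)=0$, and the points $z,x,F_1x$ contradict (S3).
\end{proof}

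\begin{proof}[Proof of Theorem \ref{thm:split}]
A compact subset of $I(\gamma)$ lies in $I^+(\gamma(-\delta))\cap I^-(\gamma(\delta))$ for some $\delta$. It is then contained in $L(R,\delta)$ for all $R>\delta$.

We first show that $Z$ is open. Let $x\in Z$, take $W$ from Lemma \ref{lem:coray}, and let $y\in W$. Choose $\delta$ such that all the sets $L(R,\delta)$ contain a fixed neighborhood of $y$. By \eqref{eq:growth} there are $R_j\to\infty$ and $s_j\to\infty$ with $s_j<R_j$ and $s_j\,m(L(R_j,\delta))/R_j\to0$. Apply Lemma \ref{lem:vol} with $K=\emptyset$. Since $m$ has full support, we obtain points $y_j\to y$ and geodesics $\sigma_j$ from $\gamma(-R_j)$ with $\sigma_j(0)=y_j$, which continue in $I^-(\gamma(R_j))$ for a proper time tending to infinity. Away from their initial points they are $R_j$-calibrated. Lemma \ref{lem:conv}(1) yields a parallel line through $y$. Thus $W\subset Z$.

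In this argument $\sigma_j(-1)\in L(R_j,\delta+1)$. If these sets stay in a compact set, then \eqref{eq:bdd} holds for any $y\in I(\gamma)$, and so $Z=I(\gamma)$.

Apply Lemmas \ref{lem:conv} and \ref{lem:coray} with $R_j=\infty$ to the parallel lines through a sequence converging in $Z$. This shows that $b|_Z$ and $(s,y)\mapsto F_sy$ are continuous. Put $X:=Z\cap b^{-1}(0)$. Then $(s,x)\mapsto F_sx$ is a homeomorphism $\R\times X\to Z$ with inverse $z\mapsto(b(z),F_{-b(z)}z)$.

It remains to prove that $m(F_sE)=m(E)$ for compact $E\subset Z$ and $s>0$. Choose $\delta$ with $E\subset L(R,\delta)$ for all $R>\delta$, and let $K$ be a compact neighborhood of $F_sE$. For large $R$, no point of $E$ has the property stated in Lemma \ref{lem:vol}. Otherwise, by Lemmas \ref{lem:conv}(2) and \ref{lem:coray}, endpoints outside $K$ would accumulate at a point of $F_sE$. Hence
\[
m(E)\le m(K)+2Ns\,m(L(R,\delta))/R
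\]
for large $R$. Using \eqref{eq:growth} and shrinking $K$, we get $m(E)\le m(F_sE)$.

By the same two lemmas, $C_{\gamma(-R),R/(R+s)}(F_sE)$ lies in any given neighborhood of $E$ for large $R$. So $\BG(0,N)$ gives $m(E)\ge m(F_sE)$. Thus $m|_Z$ is invariant under the translations of $\R\times X$. It therefore equals $ds\otimes\nu$, where $\nu(Y):=m([0,1]\times Y)$.
\end{proof}

\section{Sheared Minkowski Spaces}\label{sec:flat}

In this section we prove Theorem \ref{thm:flat} and Corollary \ref{cor:stab}. For $v=(v_0,v')=(v_0,v_1,\dots,v_{n-1})\in\R^n$ put $Q(v):=v_0^2-|v'|^2$. Let $\lambda(v):=\sqrt{Q(v)}$ if $v_0\ge|v'|$, and $\lambda(v):=-\infty$ otherwise. Write $e_0:=(1,0,\dots,0)$.

Let $A:\R\to\R$ be continuous and strictly increasing. The shears
\[
\Phi_\pm(z):=z\mp A(z_1)e_0
\]
are homeomorphisms of $\R^n$ which preserve the Lebesgue measure $m$. We define
\begin{equation}\label{eq:lA}
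\begin{split}
\ell_A(z,w)&:=\lambda\bigl(w-z-|A(w_1)-A(z_1)|\,e_0\bigr)\\
&\phantom{:}=\min_\pm\lambda(\Phi_\pm w-\Phi_\pm z),
\end{split}
\end{equation}
and $M_A:=(\R^n,\ell_A,m)$. The minimum is attained by the sign $+$ if $w_1\ge z_1$, and by the sign $-$ if $w_1\le z_1$.

\begin{lem}\label{lem:MA}
$M_A$ is a complete, timelike non-branching spacetime. Its geodesics are the restrictions of the lines
\begin{equation}\label{eq:geod}
s\mapsto\Phi_\pm^{-1}(y+sv),\qquad\lambda(v)=1,\quad\pm v_1\ge0.
\end{equation}
\end{lem}

\begin{proof}
A minimum of two functions satisfying the reverse triangle inequality satisfies it too. Property (S1) follows from the continuity of $A$ and from $\ell_A(z,w)\le\lambda(w-z)$.

Let $z\le w$ and, say, $w_1\ge z_1$. We call the preimage under $\Phi_+$ of the straight segment from $\Phi_+z$ to $\Phi_+w$ the \emph{sheared segment} from $z$ to $w$. The coordinate $z_1$ is nondecreasing along it, so $\ell_A$ is additive along it. This gives (S2). If $\ell_A(z,y)+\ell_A(y,w)=\ell_A(z,w)$, then
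\[
\lambda(\Phi_+w-\Phi_+z)\le\lambda(\Phi_+y-\Phi_+z)+\lambda(\Phi_+w-\Phi_+y).
\]
By the equality case of the reverse triangle inequality in Minkowski space, $y$ lies on the sheared segment. The case $w_1\le z_1$ is the same with $\Phi_-$.

This proves (S3) and \eqref{eq:geod}, and hence completeness. Two geodesics sharing an arc have the same sign of $v_1$. They are therefore straight in a common chart, and so coincide.
\end{proof}

\begin{prop}\label{prop:tcdA}
$M_A$ satisfies $\TCD^e_q(0,n)$ for every $q\in(0,1)$.
\end{prop}

\begin{proof}
We verify the assumption of Lemma \ref{lem:glue}. Let $\pi$ be an optimal geodesic plan with absolutely continuous $\mu_0,\mu_1$. We divide it according to the sign of $w_1-z_1$, where $(z,w)$ are the endpoints.

The open set $\{z\ll w,\ z_1<w_1\}$ is a countable union of products $B\times B'$ of closed balls. Accordingly, the part of $\pi$ with $z_1<w_1$ is a sum of mutually singular optimal plans $\pi_i$, each with endpoints in one such product. On $B\times B'$ we have $\ell_A(z,w)=\lambda(\Phi_+w-\Phi_+z)$. So $\Phi_+$ maps $\pi_i$ to an optimal geodesic plan of Minkowski space, which is $n$-good by Theorem \ref{thm:mc}. Since $\Phi_+$ preserves $m$, the plan $\pi_i$ is $n$-good. The part with $z_1>w_1$ is treated with $\Phi_-$.

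We cut the part with $z_1=w_1$ into plans $\pi_i$ with endpoints in products of closed balls contained in $\ll$. On such a product the cost is continuous, so the endpoint coupling of $\pi_i$ has cyclically monotone support. The coordinate $z_1$ is constant along each geodesic of $\pi_i$. We disintegrate with respect to its value $a$:
\[
\pi_i=\int\pi_{i,a}\,\kappa(a)\,da.
\]
The density $\kappa$ exists because $\mu_0$ is absolutely continuous.

On the hyperplane $H_a:=\{z_1=a\}$, the function $\ell_A$ is the time separation of the $(n-1)$-dimensional Minkowski space. For $\kappa\,da$-almost every $a$, the plan $\pi_{i,a}$ is optimal in $H_a$ by cyclical monotonicity. Its two end marginals are absolutely continuous in $H_a$ by Fubini's theorem. By Theorem \ref{thm:mc} it is $(n-1)$-good in $H_a$. Consequently $\mu_{i,\theta}$ is absolutely continuous, and for almost every $a$ its density on $H_a$ is $\kappa(a)$ times that of $\mu_{i,a,\theta}$. The factor $\kappa(a)$ is the same at the times $0,\theta,1$ and cancels in \eqref{eq:good}. So $\pi_i$ is $(n-1)$-good, and hence $n$-good.
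\end{proof}

For $a\ge0$, a vector $v$ and a covector $\omega$, put
\[
\lambda_a(v):=\lambda(v-a|v_1|e_0),\qquad\lambda_a^*(\omega):=\inf\{\,\omega(v)\mid\lambda_a(v)=1\,\}.
\]
We use the theorem of Chabrillac and Crouzeix \cite{CC}: a real function on $\R^n$ that is nondecreasing in each variable is differentiable almost everywhere. After a linear change of variables it applies, also locally, to functions that are nondecreasing along a convex cone with nonempty interior. We write $Df$ for the ordinary differential.

\begin{prop}\label{prop:slope}
Every causal function $f$ on $M_A$ is differentiable almost everywhere, and
\[
|df|(z)=\lambda^*_{A'(z_1)}(Df(z))\qquad\text{for a.e.\ }z.
\]
In particular, if $A'=0$ almost everywhere, then $|df|^2=Q(Df)$ and $M_A$ is infinitesimally Minkowskian.
\end{prop}

\begin{proof}
The function $f_\pm:=f\circ\Phi_\pm^{-1}$ is nondecreasing along the cone
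\[
\Lambda_\pm:=\{\,v\mid\lambda(v)\ge0,\ \pm v_1\ge0\,\},
\]
so it is differentiable almost everywhere. Since $\Phi_\pm$ preserves $m$, for almost every $z$ the derivative $a:=A'(z_1)$ exists and both $f_\pm$ are differentiable at $\Phi_\pm z$. At such a point $f$ is differentiable, and for $v\in\Lambda_\pm$,
\begin{equation}\label{eq:chain}
Df(z)(v+a|v_1|e_0)=Df_\pm(\Phi_\pm z)(v)\ge0.
\end{equation}
Note that $\lambda_a(v+a|v_1|e_0)=\lambda(v)$. Put $G(z):=\lambda_a^*(Df(z))$ at these points and $G:=0$ elsewhere. By \eqref{eq:chain}, $G\ge0$, and at these points $Df(z)(u)\ge G(z)\lambda_a(u)$ whenever $\lambda_a(u)\ge0$.

We show that $G$ is a weak subslope. Let $\pi$ be a test plan. A causal path $c$ is causal in Minkowski space, so it has bounded variation and is differentiable almost everywhere. Since the law of $c(\theta)$ is absolutely continuous, $c(\theta)$ is one of the above points for $\pi\otimes d\theta$-almost all $(c,\theta)$. For almost all $(c,\theta)$, then, \eqref{eq:lA} gives $|\dot c|(\theta)=\lambda_a(c'(\theta))$, and
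\[
(f\circ c)'(\theta)=Df(c'(\theta))\ge G(c(\theta))\,|\dot c|(\theta).
\]
As $f\circ c$ is nondecreasing, $f(c(1))-f(c(0))\ge\int_0^1(f\circ c)'\,d\theta$. Hence $G$ is a weak subslope.

Conversely, let $\tilde G$ be any weak subslope. To prove $\tilde G\le G$ we may assume that it is bounded. Fix $v\in\Lambda_\pm$ with $\lambda(v)=1$, and $h>0$. Consider the curves $\theta\mapsto\Phi_\pm^{-1}(y+\theta hv)$, with $y$ uniformly distributed in a compact set of positive measure. They form a test plan of speed $h$. Since the compact set is arbitrary,
\[
f_\pm(y+hv)-f_\pm(y)\ge\int_0^h\tilde G(\Phi_\pm^{-1}(y+sv))\,ds\qquad\text{for a.e.\ }y.
\]
Divide by $h$ and let $h\to0$ along a sequence. Lebesgue's differentiation theorem on the lines parallel to $v$ gives $Df_\pm(v)\ge\tilde G\circ\Phi_\pm^{-1}$ almost everywhere. Taking a countable dense set of vectors $v$ and using \eqref{eq:chain}, we get $G\ge\tilde G$ almost everywhere.

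If $A'=0$ almost everywhere, then $Df$ is a future causal covector of Minkowski space and $\lambda_0^*(Df)^2=Q(Df)$. This is quadratic in $f$, so \eqref{eq:par} holds.
\end{proof}

\begin{rem}\label{rem:inf}
If a causal function $f$ takes the values $\pm\infty$, then $\arctan f$ is real-valued and causal. So $f$ is differentiable at almost every point where it is finite, and is finite near such a point. The proof above gives the same formula there. Where $f$ is infinite, the conventions of \cite{Oct} give $|df|=+\infty$, and both sides of \eqref{eq:par} are infinite, as in Minkowski space. The same applies in \S\ref{sec:main}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Take a continuous, strictly increasing function $A$ with $A'=0$ almost everywhere \cite{Sa}. By Lemma \ref{lem:MA} and Propositions \ref{prop:tcdA} and \ref{prop:slope}, it remains to show that $M_A$ is not a product.

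In a product, a vertical line $\sigma$ has the following property. For each point $z$ there is a single polynomial $P$ such that $\ell(z,\sigma(s))^2=P(s)$ whenever $z\ll\sigma(s)$, and $\ell(\sigma(s),z)^2=P(s)$ whenever $\sigma(s)\ll z$. By the proof of Lemma \ref{lem:MA}, an isometry would take $\sigma$ to one of the lines \eqref{eq:geod}. We show that none of them has this property.

Let $v_1=0$. Choose $z$ with $a:=|A(z_1)-A(\sigma(0)_1)|>0$. Large positive $s$ give $P(s)=Q(\sigma(0)+sv-z-ae_0)$. Large negative $s$ give $P(s)=Q(\sigma(0)+sv-z+ae_0)$. The linear coefficients differ by $4av_0\ne0$, a contradiction.

Let $v_1>0$ and put $z:=\sigma(0)-e_0$. The values $s\ge0$ give $P(s)=Q(e_0+sv)$. For small $s<0$ we still have $z\ll\sigma(s)$. But now the minimum in \eqref{eq:lA} is attained only by the sign $-$, so that $\ell_A(z,\sigma(s))^2<Q(e_0+sv)$. This is a contradiction. The case $v_1<0$ is symmetric.
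\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stab}]
Take $A$ as in the last proof with $A(x+1)=A(x)+1$, and put $A_j(x):=A(jx)/j$. Then $A_j'=0$ almost everywhere, and $A_j$ converges uniformly to $A_\infty(x):=x$. So $\ell_j:=\ell_{A_j}$ converges to $\ell_\infty:=\ell_{A_\infty}$ as stated.

On $M_{A_\infty}$ the functions $f:=z_0$ and $h:=z_0+2z_1$ are causal. The number
\[
\lambda_1^*(dz_0+r\,dz_1)=\inf_{v_1\in\R}\Bigl(\sqrt{1+v_1^2}+|v_1|+rv_1\Bigr)
\]
equals $1$ for $|r|\le1$ and $0$ for $r=2$. By Proposition \ref{prop:slope}, $|df|=1$, $|dh|=0$, $|d(f+h)|=2$ and $|d(2f+h)|=3$. The two sides of \eqref{eq:par} are $10$ and $9$.
\end{proof}

\section{Non-splitting Theorem}\label{sec:main}

We now prove Theorem \ref{thm:main} by inserting a strip of a sheared Minkowski plane into a curved spacetime. Fix $N>3$ and put $k:=N-2>1$. Points of $\R^2$ are written $z=(t,x)$.

Let $\xi$ be a smooth, bounded, nondecreasing function which vanishes on $(-\infty,1]$ and is positive on $(1,\infty)$. Put $U(x):=\int_1^x\xi(r)r^{-k}\,dr$ for $x\ge1$, and $U(x):=0$ for $x\le1$. Since $k>1$, $U$ is bounded. We normalize $\xi$ so that $\sup U=1$. Let $\varphi\ge0$ be smooth and supported in $[-1,1]$, with $\Theta:=\int\varphi\,dt>0$. We set
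\[
\alpha(t,x):=1+\varphi(t)U(x),\qquad g:=\alpha^2dt^2-dx^2.
\]
Since $\alpha$ is bounded, $(\R^2,g)$ is globally hyperbolic. It is Minkowskian where $x\le1$ and where $|t|\ge1$. We denote its time separation by $\ell_g$, and call the solutions of its geodesic equation \emph{$g$-geodesics}. From $\alpha\le1+\varphi(t)$ we obtain
\begin{equation}\label{eq:gain}
\ell_g(z,w)\le\lambda(w-z+\Theta e_0).
\end{equation}
Our space and measure are
\[
M:=\{x\ge0\},\qquad m:=x^k\vol_g=x^k\alpha\,dt\,dx.
\]

\begin{lem}\label{lem:ric}
The coordinate $x$ is concave along $g$-geodesics. On $\{x>0\}$ we have $\Ric_N\ge0$ on timelike vectors, for the weight $e^{-V}=x^k$.
\end{lem}

\begin{proof}
The geodesic equation for $x$ is
\begin{equation}\label{eq:xdd}
\ddot x=-\alpha\,\alpha_x\,\dot t^{\,2}\le0.
\end{equation}
For $V=-k\log x$ we have $\Ric_N=\Ric-kx^{-1}\Hess x$, and $\Ric=(\alpha_{xx}/\alpha)g$. Let $v=\alpha^{-1}\partial_t+r\partial_x$ with $|r|<1$. By \eqref{eq:xdd}, $\Hess x(v,v)=-\alpha_x/\alpha$. Since $\alpha_x\ge0$,
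\begin{align*}
\alpha\Ric_N(v,v)&=(1-r^2)\alpha_{xx}+\frac kx\alpha_x
\ge(1-r^2)\,\varphi\Bigl(U''+\frac kxU'\Bigr)\\
&=(1-r^2)\,\varphi\,\xi'x^{-k}\ge0.\qedhere
\end{align*}
\end{proof}

Let $\psi:[0,\infty)\to[0,\infty)$ be continuous, strictly decreasing on $[0,1]$ and zero on $[1,\infty)$, with $\psi'=0$ almost everywhere. For $z=(t,x)\in M$ we write $\psi(z):=\psi(x)$ and
\[
z^\pm:=z\pm\psi(z)e_0.
\]
The maps $z\mapsto z^\pm$ are homeomorphisms of $M$. They preserve $m$, because $\alpha=1$ wherever $\psi\ne0$. On the strip $S:=\{0\le x\le1\}$ they are the shears $\Phi_\pm$ for $A=-\psi$. We define
\begin{align*}
\lin(z,w)&:=\begin{cases}\lambda\bigl(w-z-|\psi(w)-\psi(z)|\,e_0\bigr)&\text{if }z,w\in S,\\-\infty&\text{otherwise},\end{cases}\\
\lout(z,w)&:=\ell_g(z^+,w^-),\\
\ell&:=\max\{\lin,\lout\}.
\end{align*}
The function $\lin$ accounts for the curves that stay in $S$, and $\lout$ for those that reach $\{x\ge1\}$. Note that $\ell\le\ell_g$.

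\begin{defn}[Standard curve]
Let $z\le w$. If $\ell(z,w)=\lin(z,w)$, we call the sheared segment from $z$ to $w$ an \emph{inner curve}.

Suppose that $\ell(z,w)=\lout(z,w)$, and let $\eta$ be a maximizing $g$-geodesic from $z^+$ to $w^-$. Take a time $s_*$ with $x(\eta(s_*))\ge1$. Define $\sigma$ by $\sigma^+=\eta$ up to the time $s_*$, and by $\sigma^-=\eta$ afterwards. We call $\sigma$ an \emph{outer curve}.

Inner and outer curves are called \emph{standard}.
\end{defn}

By concavity of $x$, the curve $\eta$ stays in $M$. The time $s_*$ exists. Otherwise $\eta$ would be a straight segment in $\{x<1\}$, and $\psi(z)+\psi(w)>|\psi(w)-\psi(z)|$ would give $\lout(z,w)<\lin(z,w)$. Again by concavity, $\eta$ consists of at most three arcs: a straight arc in $S$ with $x$ increasing, an arc in $\{x\ge1\}$, and a straight arc in $S$ with $x$ decreasing. In particular $\sigma$ does not depend on $s_*$.

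\begin{lem}\label{lem:M}
$(M,\ell,m)$ is a complete, timelike non-branching spacetime. Its geodesics on compact intervals are the standard curves of positive length, parametrized by proper time.
\end{lem}

\begin{proof}
\emph{Step 1: the reverse triangle inequality and} (S1). Clearly $\ell(z,z)=0$. By Lemma \ref{lem:MA}, $\lin$ satisfies the reverse triangle inequality. For $z,y\in S$ we have
\begin{equation}\label{eq:inout}
\lin(z,y)\le\lambda(y^\pm-z^\pm)\le\ell_g(z^\pm,y^\pm).
\end{equation}
Also $\ell_g(y^-,y^+)\ge2\psi(y)$. The reverse triangle inequality for $\ell_g$ now gives
\begin{align}
\lin(z,y)+\lout(y,w)&\le\lout(z,w),\label{eq:t1}\\
\lout(z,y)+\lin(y,w)&\le\lout(z,w),\label{eq:t2}\\
\lout(z,y)+\lout(y,w)&\le\lout(z,w)-2\psi(y).\label{eq:t3}
\end{align}
So $\ell$ satisfies the reverse triangle inequality.

If $z$ or $w$ has $x\ge1$, then $\ell(z,w)=\lout(z,w)$ by \eqref{eq:inout}. Thus $\max\{\ell,0\}$ is continuous on this closed set of pairs and on $S\times S$, and hence everywhere. The relation $\le$ is a union of two closed sets. The rest of (S1) follows from $\ell\le\ell_g$.

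\emph{Step 2:} (S2). Between two points of an inner curve, $\ell\ge\lin$. Between two points on one of the three arcs of an outer curve, $\ell$ is at least the $g$-length of the corresponding part of $\eta$; use $\lin$ on the first and last arcs and $\lout$ on the middle one. In both cases these lower bounds add up to $\ell(z,w)$. The reverse triangle inequality then shows that $\ell$ is additive along every standard curve.

\emph{Step 3: concatenation and} (S3). Let $\ell(z,y)+\ell(y,w)=\ell(z,w)>0$. We claim that any standard curve from $z$ to $y$, followed by any standard curve from $y$ to $w$, is standard. Recall that a maximizing causal curve of positive length in $(\R^2,g)$ is an unbroken timelike $g$-geodesic, up to parametrization.

If both curves are inner, then $\ell(z,w)=\lin(z,w)$, and the claim follows from the proof of Lemma \ref{lem:MA}. If both are outer, then \eqref{eq:t3} forces $\psi(y)=0$ and $\ell(z,w)=\lout(z,w)$. The two $g$-geodesics then form a maximizer from $z^+$ to $w^-$, whose outer curve is the concatenation.

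If the first is inner and the second outer, then $\ell(z,w)=\lout(z,w)$, and equality holds in \eqref{eq:t1} and in \eqref{eq:inout} with the sign $+$. This forces $x(y)\ge x(z)$. So the first curve is mapped by $z\mapsto z^+$ to the straight segment from $z^+$ to $y^+$. This segment and the $g$-geodesic from $y^+$ to $w^-$ form a maximizer, whose outer curve is the concatenation. The remaining case is symmetric, using \eqref{eq:t2}.

This proves the claim. It implies (S3), because a standard curve of positive length has no nonconstant subarc of length zero.

\emph{Step 4: geodesics.} Let $\sigma$ be a standard curve of positive length, parametrized by proper time. Its coordinate $x$ is smooth and concave. Moreover,
\begin{itemize}
\item[($*$)] near a time at which $\pm\dot x\ge0$, the curve $\sigma^\pm$ is a $g$-geodesic.
\end{itemize}
This is clear if $\dot x\ne0$ or $x>1$ at that time. If $\dot x=0$ and $x\le1$, then $x$ is constant, since the vertical lines in $S$ are $g$-geodesics, and ($*$) holds again. By ($*$) and uniqueness for the geodesic equation, two standard curves that agree on a nondegenerate interval agree on their common domain.

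Now let $\sigma:[0,l]\to M$ be any geodesic. Choose standard curves $\zeta$ from $\sigma(0)$ to $\sigma(l/2)$ and $\zeta'$ from $\sigma(l/2)$ to $\sigma(l)$. By Step 3 their concatenation $\bar\zeta$ is standard. For $s>l/2$, Step 3 also gives a standard curve to $\sigma(l)$ which begins with $\zeta$ and passes through $\sigma(s)$. It equals $\bar\zeta$, so $\sigma(s)=\bar\zeta(s)$. The case $s<l/2$ is the same with $\zeta'$. So every geodesic is standard, and $M$ is timelike non-branching.

Finally, consider a geodesic on a bounded interval. Near each end $x$ is monotone, so $\sigma^+$ or $\sigma^-$ is a $g$-geodesic there. A timelike $g$-geodesic is bounded on bounded intervals, because it is straight for $|t|\ge1$ and satisfies $|dx|\le(\sup\alpha)\,dt$. Hence $M$ is complete.
\end{proof}

\begin{prop}\label{prop:tcdM}
$M$ satisfies $\TCD^e_q(0,N)$ for every $q\in(0,1)$.
\end{prop}

\begin{proof}
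We use Lemma \ref{lem:glue}. Fix $\theta\in(0,1)$ and an optimal geodesic plan $\pi$ with absolutely continuous $\mu_0,\mu_1$. Almost all its geodesics have both endpoints in $\{x>0\}$, and they stay there by concavity. Write $\pi=\pi'+\pi''$, where $\pi'$ is the restriction to the inner curves.

We have $\ell\ge\lin$, with equality at the endpoints of $\pi'$. So $\pi'$ is also optimal for $\lin$. Decompose it as in the proof of Proposition \ref{prop:tcdA}, using the intersections with $S$ of closed balls in $\{x>0\}$. The pieces with $x$ nonconstant are $N$-good by Theorem \ref{thm:mc}, since $\Ric_N=0$ for the Minkowski metric with the weight $x^k$. The pieces with $x$ constant are $1$-good as before, since the weight is constant on each vertical line.

The plan $\pi''$ consists of outer curves. We have $\ell\ge\lout$, with equality at their endpoints. So the associated curves $\eta$ form an optimal geodesic plan of $(\R^2,g)$, whose end marginals are absolutely continuous. Cut it into countably many pieces such that, on each piece,
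\begin{itemize}
\item the endpoints of $\eta$ lie in a product of two compact subsets of $\{x>0\}$ on which $\ell_g>0$;
\item the sign of $\dot x$ at the time $\theta$ is fixed.
\end{itemize}
By Theorem \ref{thm:mc} and Lemma \ref{lem:ric}, each piece is $N$-good in $(\R^2,g)$ with respect to $m$. On a given piece, the outer curve $c$ and the $g$-geodesic $\eta$ are related by
\[
\eta(0)=c(0)^+,\qquad\eta(\theta)=c(\theta)^\pm,\qquad\eta(1)=c(1)^-,
\]
with a fixed sign in the middle. These three maps are $m$-preserving homeomorphisms. So the corresponding piece of $\pi''$ is $N$-good at $\theta$.
\end{proof}

\begin{prop}\label{prop:minkM}
Every causal function $f$ on $M$ is differentiable almost everywhere, and $|df|^2=\alpha^{-2}f_t^2-f_x^2$ almost everywhere. In particular, $M$ is infinitesimally Minkowskian.
\end{prop}

\begin{proof}
On $\{0<x<1\}$ we have $\ell\ge\lin$. The first paragraph of the proof of Proposition \ref{prop:slope} applies there, with $a=0$ almost everywhere. On $\{x>1\}$ we have $\ell=\ell_g$, so $f$ is nondecreasing along short straight segments in $g$-timelike directions, and \cite{CC} applies again. Thus almost everywhere $f$ is differentiable and $Df$ is a future causal covector of $g$. Put $G:=(\alpha^{-2}f_t^2-f_x^2)^{1/2}$.

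Since $\ell\le\ell_g$, a causal path $c$ of $M$ is causal for $g$. It is differentiable almost everywhere, with $|\dot c|\le g(c',c')^{1/2}$. For a test plan $\pi$, the reverse Cauchy--Schwarz inequality gives
\[
(f\circ c)'=Df(c')\ge G(c)\,g(c',c')^{1/2}\ge G(c)\,|\dot c|\qquad\pi\otimes d\theta\text{-a.e.}
\]
So $G$ is a weak subslope.

For maximality we use test plans of short parallel segments, as in the proof of Proposition \ref{prop:slope}. This is possible because $m$ is locally comparable to the Lebesgue measure on $\{x>0\}$. In $\{0<x<1\}$ we take sheared segments, and in $\{x>1\}$ straight ones. In both cases a segment with $g$-timelike direction $v$ has speed at least $g(v,v)^{1/2}$. The same differentiation gives $Df(v)\ge|df|\,g(v,v)^{1/2}$ at almost every point where $v$ is future timelike. Taking a countable dense set of vectors $v$ yields $|df|\le G$.
\end{proof}

\begin{prop}\label{prop:lines}
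Up to a shift of the parameter, the lines of $M$ are exactly the curves $s\mapsto(s,x)$ with $2\psi(x)\ge\Theta$.
\end{prop}

\begin{proof}
Along a line, $x$ is a nonnegative concave function on $\R$, so it is constant. Suppose that $x>1$. Then the line is a $g$-geodesic with $\dot t=1/\alpha$, so $t$ takes all real values. By \eqref{eq:xdd}, $\ddot x<0$ wherever $\varphi(t)>0$, which is absurd. Hence every line has the form $s\mapsto(s,x)$ with $x\le1$.

Such a curve is a line if and only if $\lout((s,x),(s',x))\le s'-s$ for all $s<s'$. By \eqref{eq:gain},
\[
\lout((s,x),(s',x))\le s'-s-2\psi(x)+\Theta.
\]
So it is a line if $2\psi(x)\ge\Theta$.

If $2\psi(x)<\Theta$, choose $x_*>1$ with $\Theta U(x_*)>2\psi(x)$. For large $R$, consider the broken segment with vertices
\[
(-R+\psi(x),x),\quad(-1,x_*),\quad(1,x_*),\quad(R-\psi(x),x).
\]
It is $g$-timelike, and its $g$-length is
\begin{align*}
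&2\sqrt{(R-\psi(x)-1)^2-(x_*-x)^2}+2+\Theta U(x_*)\\
&\qquad=2R-2\psi(x)+\Theta U(x_*)+o(1).
\end{align*}
This exceeds $2R$ for large $R$. So $\lout((-R,x),(R,x))>2R$, and the curve is not a line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and of \eqref{eq:exgrowth}]
Scale $\psi$ so that $2\psi(0)=\Theta$. Then $2\psi(x)<\Theta$ for every $x>0$. By Proposition \ref{prop:lines}, $\gamma(s):=(s,0)$ is the only line. The other assertions of the theorem are Lemma \ref{lem:M} and Propositions \ref{prop:tcdM} and \ref{prop:minkM}.

Let $(t,x)\in L(R,\delta)$. By $\ell\le\ell_g$ and \eqref{eq:gain}, we have $\lambda(R\pm t+\Theta,\,x)\ge R-\delta$ for both signs. Hence
\[
|t|\le\delta+\Theta,\qquad x^2\le(R+\Theta)^2-(R-\delta)^2=O(R).
\]
Since $\alpha$ is bounded, $m(L(R,\delta))=O(R^{(k+1)/2})$. This is \eqref{eq:exgrowth}.
\end{proof}

\end{document}
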